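\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\OO}{\mathscr{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

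\title{Purely magnetic tunneling between corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semiclassical Neumann Laplacian with constant magnetic field is studied on a curvilinear polygon whose corners are exchanged by symmetries and are not acute. An asymptotic formula is proved for the exponentially small splitting of the lowest eigenvalues. It explains the braid of eigenvalues observed numerically on the square twenty years ago, and shows that the ground state is degenerate infinitely often. The tunneling rate is given by a complex zero of the derivative of a parabolic cylinder function. The proof rests on two non-perturbative results about the infinite sector: it carries exactly one bound state below the essential spectrum, and this state always excites the slowest evanescent edge wave.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A question raised by numerical experiments}

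\subsubsection{The operator and the half-plane model}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and $\A(X)=\frac12(-X_2,X_1)$. We denote by $\mathscr L_h$ the self-adjoint operator associated with the form
\[
\int_\Omega|(-ih\nabla+\A)\psi|^2\dd X\,,\qquad \psi\in H^1(\Omega)\,,
\]
and by $\lambda_1(h)\le\lambda_2(h)\le\dots$ its eigenvalues. Their behavior as $h\to0$ governs the onset of superconductivity, see \cite{FH10}.

Near a regular boundary point, the model is the de Gennes operator $\mathfrak L_z=D_t^2+(t-z)^2$ on $\R_+$, with Neumann condition. For real $z$, its lowest eigenvalue $\mu_1(z)$ tends to $+\infty$ at $-\infty$ and to $1$ at $+\infty$. It has a unique minimum $\Theta_0$, which is non-degenerate and attained at $\xi_0=\sqrt{\Theta_0}$, see \cite[Section 3.2]{FH10}. The only numerical input of this article is the enclosure, proved in \cite{Bo12},
\begin{equation}\label{eq.num}
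0.59<\Theta_0<0.591\,,\qquad\text{hence}\qquad 0.768<\xi_0<0.769\,.
\end{equation}

\subsubsection{Corners as wells}
Near a corner, the model is the Neumann realization $\mathscr H_\alpha$ of $(-i\nabla+\A)^2$ on the sector
\[
S_\alpha=\{(x,t)\in\R^2: 0<\arg(x+it)<\alpha\}\,.
\]
Let $E(\alpha)$ be the bottom of its spectrum. Bonnaillie \cite{Bo05} showed that the essential spectrum starts at $\Theta_0=E(\pi)$ and that $E(\alpha)/\alpha$ is non-increasing. The inequality $E(\alpha)<\Theta_0$ was proved for the right angle in \cite{Ja01,Pan02}, for larger sets of angles in \cite{Bo05,ELP18,BFKR24}, and recently for all $\alpha<\pi$ by Kachmar and Sundqvist \cite[Theorem 1.1]{KS26}. Thus
\begin{equation}\label{eq.range}
\Theta_0/2\le E(\alpha)<\Theta_0\qquad\text{for }\alpha\in[\pi/2,\pi)\,.
\end{equation}
Convex corners therefore act as wells. Bonnaillie-No\"el and Dauge \cite{BD06} proved that the first eigenfunctions of $\mathscr L_h$ concentrate there, and expanded the eigenvalues in powers of $h^{1/2}$. These expansions do not separate the eigenvalues created by congruent corners.

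\subsubsection{The square}
On a square of side $\ell$, the Agmon estimates of \cite{BD06} give, with $E=E(\pi/2)$ and for all $\varepsilon>0$,
\begin{equation}\label{eq.agmon}
\lambda_n(h)=Eh+\OO\big(e^{-(\ell\sqrt{\Theta_0-E}-\varepsilon)/\sqrt h}\big)\,,\qquad 1\le n\le4\,.
\end{equation}
The computations of Bonnaillie-No\"el, Dauge, Martin and Vial \cite{BDMV07} show that these four eigenvalues wind around each other and keep crossing. The corresponding oscillations of the critical temperature have been measured on superconducting squares \cite{CCBM00}. To our knowledge, neither the crossings nor any lower bound on the splitting had been proved, and the true exponential rate was unknown.

\subsubsection{Known tunneling formulas}
The first purely magnetic tunneling formula is due to Bonnaillie-No\"el, H\'erau and Raymond \cite{BHR22}, who quote \cite{BDMV07} among the first simulations of the phenomenon. It concerns smooth domains, where the wells are the points of maximal curvature. Later works treat magnetic steps \cite{FHK22}, three wells and their eigenvalue crossings \cite{HKS24}, radial wells and discs \cite{FMR25,FM24}, and non-radial magnetic wells \cite{FGMR25}. In all of them the one-well state is accessible, either by a WKB construction or by separation of variables.

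Neither tool applies to a corner. The ground state of $\mathscr H_\alpha$ solves a non-separable problem with no small parameter, and we are not aware of a proof that it is simple, even for the right angle. Moreover, no positivity argument prevents the interaction from vanishing. This is a real issue, since magnetic tunneling between non-radial wells can vanish exactly \cite{FSW25}.

\subsection{Statement of the results}
We begin with the sector. Given $\lambda\in(0,\Theta_0]$, we call $z\in\C$ a \emph{root} at energy $\lambda$ if $\lambda$ is an eigenvalue of $\mathfrak L_z$. In terms of the parabolic cylinder function $D_\nu$, this means
\[
D'_{(\lambda-1)/2}(-\sqrt2\,z)=0\,.
\]
Let $U$ be the reflection across the bisector of $S_\alpha$ composed with complex conjugation. It commutes with $\mathscr H_\alpha$.

\begin{theorem}\label{thm.sector}
Let $\alpha\in[\pi/2,\pi)$ and $E=E(\alpha)$.
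\begin{enumerate}[\rm i)]
\item The spectrum of $\mathscr H_\alpha$ below $\Theta_0$ consists of the single, simple eigenvalue $E$.
\item Among the roots at energy $E$ in the upper half-plane, exactly one, denoted by $\zeta=\xi+i\gamma$, has the smallest imaginary part. It satisfies $\xi>0$ and
\[
\Theta_0-E<\gamma^2\le2(\Theta_0-E)\,.
\]
\item Let $u$ be the normalized ground state with $Uu=u$, which is unique up to sign. Let $F$ solve $\mathfrak L_\zeta F=EF$, $F(0)=1$. There exist $\gamma'>\gamma$ and a \emph{non-zero} constant $c\in\C$ such that
\[
e^{\gamma'x}\big(e^{ixt/2}u(x,t)-c\,e^{i\zeta x}F(t)\big)\in L^2(\R_+\times\R_+)\,.
\]
\end{enumerate}
\end{theorem}

Our bounded domains are the following.

\begin{assumption}\label{hyp}
The boundary of $\Omega$ is a Jordan curve made of $N\ge2$ arcs, smooth up to their endpoints. The isometries of $\Omega$ act transitively on the $N$ vertices, and the common interior angle $\alpha$ belongs to $[\pi/2,\pi)$.
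\end{assumption}

Examples are rectangles, regular polygons with at least four sides, the Reuleaux triangle and non-acute lenses. We put the origin at the centroid and number the vertices $P_j$, $j\in\Z/N\Z$, counter-clockwise. The side $\Gamma_j$ goes from $P_j$ to $P_{j+1}$. It has length $\ell_j$ and curvature $\kappa$, and we let $\ell=\min_j\ell_j$. By \cite{BD06} (see Proposition \ref{prop.BD}), there is $E_1\in\R$ such that $\lambda_n(h)=Eh+E_1h^{3/2}+o(h^{3/2})$ for $n\le N$. We set
\begin{equation}\label{eq.zeta12}
\zeta_1=\frac{\int_0^\infty F^2\dd t}{\zeta^2-E}\,,\qquad
\zeta_2=-\frac{\int_0^\infty\big(F'+2t(\zeta-t)^2F+t^2(\zeta-t)F\big)F\dd t}{\zeta^2-E}\,,
\end{equation}
and attach to each side the non-zero number
\begin{equation}\label{eq.w}
w_j(h)=i(\zeta^2-E)\,c^2\exp\left(\frac{i\zeta\ell_j}{\sqrt h}-\frac ih\int_{\Gamma_j}\A\cdot\mathrm dX+i\zeta_1E_1\ell_j+i\zeta_2\int_{\Gamma_j}\kappa\dd s\right).
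\end{equation}

\begin{theorem}\label{thm.tunnel}
Under Assumption \ref{hyp}, let $\mathsf m_1(h)\le\dots\le\mathsf m_N(h)$ be the eigenvalues of the Hermitian matrix $\mathsf W$ defined on $\C^{\Z/N\Z}$ by
\[
(\mathsf W\z)_j=w_{j-1}(h)\,\z_{j-1}+\overline{w_j(h)}\,\z_{j+1}\,,
\]
and let $\Lambda(h)$ be the mean of $\lambda_1(h),\dots,\lambda_N(h)$. Then, as $h\to0$,
\[
\lambda_n(h)=\Lambda(h)+h\,\mathsf m_n(h)+o\big(he^{-\gamma\ell/\sqrt h}\big)\,,\qquad1\le n\le N\,.
\]
If the sides are straight, then $E_1=0$ and $\Lambda(h)$ may be replaced by $Eh$.
\end{theorem}

When all the sides are congruent, or all are straight, we define $\mathsf K>0$, $\vartheta\in\R$ and $f(h)$ by
\[
\mathsf Ke^{i\vartheta}=i(E-\zeta^2)\,c^2e^{i\zeta_1E_1\ell+i\zeta_2\int_{\Gamma_1}\kappa\dd s}\,,\qquad
f(h)=\frac{|\Omega|}{h}-\frac{\xi\,|\partial\Omega|}{\sqrt h}-N\vartheta\,.
\]

\begin{corollary}\label{cor.braid}
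Assume in addition that $\Omega$ is invariant under the rotation $\mathsf R$ of angle $2\pi/N$. For $n\in\Z/N\Z$, let $\lambda^{(n)}(h)$ be the lowest eigenvalue of $\mathscr L_h$ on $\{\psi:\psi\circ\mathsf R=e^{2i\pi n/N}\psi\}$. For small $h$ these are the $N$ lowest eigenvalues of $\mathscr L_h$, and
\[
\lambda^{(n)}(h)=\Lambda(h)-2\mathsf K\,h\,e^{-\gamma\ell/\sqrt h}\left(\cos\frac{f(h)+2\pi n}{N}+o(1)\right).
\]
In particular, $\lambda_1(h_p)=\lambda_2(h_p)$ along a sequence $h_p\to0$ with $f(h_p)=(2p+1)\pi+o(1)$.
\end{corollary}

For the square, this is the braid of \cite{BDMV07}. For a rectangle, the first gap is much smaller than the remainder in Theorem \ref{thm.tunnel}, but it can still be computed. The result is the counterpart of the formula of \cite{BHR22} for the ellipse.

\begin{theorem}\label{thm.rect}
If $\Omega$ is a rectangle with sides $\ell<\ell'$, then
\[
\lambda_2(h)-\lambda_1(h)=2\mathsf K\,h\,e^{-\gamma\ell'/\sqrt h}\left(\Big|\cos\frac{f(h)}2\Big|+o(1)\right),
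\]
and $\lambda_3(h)-\lambda_2(h)\sim2\mathsf K\,h\,e^{-\gamma\ell/\sqrt h}$.
\end{theorem}

\begin{remark}
Some comments are in order.
\begin{enumerate}[\rm i)]
\item For two corners, Theorem \ref{thm.tunnel} reads $\lambda_2-\lambda_1=2h|w_1+\overline{w_2}|+o(he^{-\gamma\ell/\sqrt h})$. For $N\ge3$, it shows that $\lambda_N-\lambda_1$ is exactly of order $he^{-\gamma\ell/\sqrt h}$.
\item The rate depends only on the angle and on the length of the sides. It is strictly larger than the Agmon rate in \eqref{eq.agmon}. As an illustration only, the numerical value $E(\pi/2)\approx0.51$ of \cite{BDMV07} gives $\zeta\approx0.75+0.36\,i$, whereas $\sqrt{\Theta_0-E}\approx0.28$.
\item The hypothesis $\alpha\ge\pi/2$ is used in an essential way in the proof of Theorem \ref{thm.sector}. Acute corners, and thus the equilateral triangle, are not covered.
\end{enumerate}
\end{remark}

\subsection{Organization and strategy}
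Section \ref{sec.2} studies the evanescent edge waves $e^{i\zeta x}F(t)$ and proves Theorem \ref{thm.sector} ii). Each wave provides an identity which writes the magnetic energy density as a sum of two squares and a divergence. For real $\zeta$, this is a linear version of the potential function method of Correggi and Rougerie \cite{CR14}. Its extension to complex $\zeta$ is our substitute for positivity.

In Section \ref{sec.3}, we use the identity at energy $\Theta_0$ on both sides of the bisector. The same splitting of the sector gave upper bounds in \cite{BFKR24,KS26}. Here we need a lower bound, which we reduce to a one-dimensional inequality. This proves Theorem \ref{thm.sector} i).

In Section \ref{sec.4}, we use the identity at energy $E$. We show that, if $c$ were zero, the trace of $u$ on one edge would be strictly smaller than its trace on the other, which contradicts the symmetry.

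In Section \ref{sec.5}, we follow the true eigenfunctions along a curved side and compute their flux through its midpoint. Section \ref{sec.6} recovers the interaction matrix from these fluxes, in the spirit of Herring \cite{He62} and Helffer--Sj\"ostrand \cite{HS84}.

\section{Evanescent edge waves}\label{sec.2}

Unless otherwise stated, integrals in $t$ are taken over $\R_+$.

\subsection{The profile}
Let $\zeta=\xi+i\gamma$, with $\gamma\ge0$, be a root at energy $\lambda\in(0,\Theta_0]$. Let $F$ be the corresponding eigenfunction with $F(0)=1$, and set
\[
y=t-\xi\,,\qquad\rho=|F|^2\,.
\]
If $\gamma=0$, then $\lambda=\Theta_0$, $\xi=\xi_0$ and $F>0$. The equation gives $(\Im\overline FF')'=-2\gamma y\rho$. Hence $\int y\rho=0$; for $\gamma=0$ this is the relation $\mu_1'(\xi_0)=0$. It follows that $\xi>0$ and that $\int_t^\infty y\rho>0$ for $t>0$. Therefore
\begin{equation}\label{eq.green}
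\Im\overline FF'=2\gamma\int_t^\infty y\rho>0\qquad\text{if }\gamma>0,\ t>0\,.
\end{equation}
In all cases $F$ does not vanish, and we can define the real functions
\[
k=\frac2\rho\int_t^\infty y\rho\ge0\,,\qquad\beta=-\frac{\rho'}{2\rho}\,,\qquad g=\beta-ky\,.
\]
All three vanish at $0$. We have $-F'/F=\beta-i\gamma k$ and $(k\rho)'=-2y\rho$, and the equation for $F$ becomes
\begin{equation}\label{eq.ric}
k'=2(\beta k-y)\,,\qquad\beta'=\beta^2-y^2+\lambda+\gamma^2(1-k^2)\,.
\end{equation}
Differentiating, we get
\begin{equation}\label{eq.three}
\begin{gathered}
(\rho(1-k))'=-2(\beta-y)\rho\,,\qquad(\rho(\beta'-k))'=-2\gamma^2kk'\rho\,,\\
(\rho k')'=-2(1-k\beta')\rho\,.
\end{gathered}
\end{equation}
In particular, $k=\beta'$ when $\gamma=0$. Finally, the function
\begin{equation}\label{eq.Psi}
\Psi=F'^2+(\lambda-(t-\zeta)^2)F^2=(\beta'-i\gamma k')F^2
\end{equation}
satisfies $\Psi'=2(\zeta-t)F^2$ and $\Psi(0)=\lambda-\zeta^2$. Thus
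\begin{equation}\label{eq.q0}
2\int(\zeta-t)F^2=\zeta^2-\lambda\,,
\end{equation}
and this number is not zero when $\gamma>0$.

\begin{lemma}\label{lem.profile}
Assume that $\gamma^2<1-\lambda$. Then $k'>0$, $k(+\infty)=1$, $\beta>y$, and
\begin{equation}\label{eq.betak}
0\le\beta'-k\le\gamma^2(1-k^2)\,.
\end{equation}
Moreover, $\beta$ and $g$ are positive on $(0,+\infty)$, $\rho\le1$, and $\int\rho\le2\xi$.
\end{lemma}

\begin{proof}
The classical expansion of $D_\nu$, which may be differentiated, gives
\[
-F'/F=t-\zeta+\frac{1-\lambda}{2(t-\zeta)}+\OO(t^{-3})\,.
\]
Hence $k\to1$, $\beta-y\sim(1-\lambda)/(2t)$ and $k'\sim(1-\lambda)t^{-3}$ at infinity.

At a zero of $\beta-y$, the derivative of this function is $\lambda-1+\gamma^2(1-k^2)<0$. Since $\beta-y$ is positive at infinity, it has no zero. The first identity in \eqref{eq.three} then gives $k<1$.

Suppose that $k'$ vanishes, and let $t_1$ be its largest zero. The second identity in \eqref{eq.three} shows that $\beta'\ge k\ge0$ on $[t_1,\infty)$. At $t_1$ we have $k\beta=y<\beta$, so $\beta(t_1)>0$. Thus $\rho$ decreases on $[t_1,\infty)$, and the same identity gives \eqref{eq.betak} there. On this interval,
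\[
1-k\beta'\ge(1-k^2)(1-\gamma^2k)>0\,,
\]
and the third identity yields $k'(t_1)>0$, a contradiction.

So $k'>0$ everywhere. It follows as above that $\beta'\ge k$, hence that $\beta>0$ for $t>0$, that $\rho$ decreases, and that \eqref{eq.betak} holds. From $\beta>\max(y,0)$ we get $g>0$. Since $\rho\le1$, we have $\frac12(\int\rho)^2\le\int t\rho=\xi\int\rho$.
\end{proof}

\subsection{The first root}

\begin{proof}[Proof of Theorem \ref{thm.sector} {\rm ii)}]
Let $\lambda\in[\Theta_0/2,\Theta_0)$. We have
\begin{equation}\label{eq.numrange}
\Re\langle(\mathfrak L_z-\lambda)\varphi,\varphi\rangle=\|\varphi'\|^2+\|(t-\Re z)\varphi\|^2-(\lambda+(\Im z)^2)\|\varphi\|^2\,.
\end{equation}
Thus every root satisfies $(\Im z)^2\ge\mu_1(\Re z)-\lambda\ge\Theta_0-\lambda$. The first inequality is strict, because the eigenfunction is not real by \eqref{eq.green}. It also follows that a strip $|\Im z|\le\gamma'<\sqrt{1-\lambda}$ contains finitely many roots. If $\zeta$ is a root in the upper half-plane, \eqref{eq.green} gives $F'(t)\ne0$ for $t>0$, which says that $\zeta-t$ is not a root. Distinct roots therefore have distinct imaginary parts.

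By \eqref{eq.num}, $2(\Theta_0-\lambda)\le1-\lambda-\frac1{10}$. In view of \eqref{eq.range}, it only remains to find one root with $0<\gamma^2\le2(\Theta_0-\lambda)$.

The function $\mu_1$ is holomorphic near its non-degenerate minimum. So, for $\lambda$ close to $\Theta_0$, there is a root $\zeta(\lambda)$ in the upper half-plane which tends to $\xi_0$ as $\lambda\to\Theta_0$. Roots are simple zeros, since $F''(0)=\zeta^2-\lambda\neq0$, and they depend analytically on $\lambda$. Differentiating the eigenvalue equation and using \eqref{eq.q0}, we find $(\zeta^2-\lambda)\zeta'(\lambda)=\int F^2$. As long as $\gamma^2<1-\lambda$, Lemma \ref{lem.profile} gives
\[
|\zeta'(\lambda)|\le\frac{2\xi}{2\xi\gamma}=\frac1\gamma\le(\Theta_0-\lambda)^{-1/2}\,.
\]
Hence $\zeta(\lambda)$ stays bounded and $|(\gamma^2)'|\le2$, so that $\gamma^2\le2(\Theta_0-\lambda)\le 1-\lambda-\frac1{10}$. The branch thus continues down to $\lambda=\Theta_0/2$, with this bound.
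\end{proof}

\subsection{An energy identity}
The substitution $v=e^{ixt/2}u$ turns $-i\nabla+\A$ into
\[
\Pi=(\Pi_1,\Pi_2)=(D_x-t,D_t)\,.
\]
Let $J=\Re(\overline v\,\Pi v)$ be the current. Its radial component is $J_r=\Re(\overline uD_ru)$. For a root as in Lemma \ref{lem.profile}, we set
\begin{equation}\label{eq.p}
a=(D_x-\zeta)v\,,\qquad b=F\,\partial_t(v/F)\,,\qquad\mathfrak p(v)=|a-kb|^2+(1-k^2)|b|^2\ge0\,.
\end{equation}

\begin{lemma}\label{lem.identity}
Let $\delta\in(0,\pi)$. Assume that $v$ and its derivatives up to order two decay exponentially in $L^2(S_\delta)$. Then
\begin{multline}\label{eq.identity}
\int_{S_\delta}\mathfrak p(v)=\int_{S_\delta}\big(|\Pi v|^2-\lambda|v|^2\big)\\
+\int_0^\infty\Big(-kJ_r+\big(g\cos\delta-\gamma(1-k^2)\sin\delta\big)|v|^2\Big)\dd r\,,
\end{multline}
where the last integral is taken along the ray $(x,t)=r(\cos\delta,\sin\delta)$.
\end{lemma}

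\begin{proof}
Let $n=|v|^2$. From $a=\Pi_1v+(y-i\gamma)v$ and $b=\partial_tv+(\beta-i\gamma k)v$, we get
\begin{align*}
|a|^2&=|\Pi_1v|^2+2yJ_1+\gamma\,\partial_xn+(y^2+\gamma^2)n\,,\\
|b|^2&=|\Pi_2v|^2-2\gamma kJ_2+\beta\,\partial_tn+(\beta^2+\gamma^2k^2)n\,,\\
2\Re a\overline b&=2\Re(\Pi_1v\,\partial_t\overline v)+2\beta J_1-2\gamma J_2+\gamma k\,\partial_xn+y\,\partial_tn+2(y\beta+\gamma^2k)n\,.
\end{align*}
Moreover, $2\Re(\Pi_1v\,\partial_t\overline v)=n-\curl J$, and \eqref{eq.ric} gives
\[
g'+k-\lambda=y^2+\beta^2-2ky\beta+\gamma^2(1-k^2)\,.
\]
Since $\mathfrak p(v)=|a|^2+|b|^2-2k\Re a\overline b$, we obtain
\[
\mathfrak p(v)=|\Pi v|^2-\lambda n+\curl(kJ)+\partial_x\big(\gamma(1-k^2)n\big)+\partial_t(gn)\,.
\]
We integrate over $S_\delta$. The edge $t=0$ does not contribute, because $k(0)=g(0)=0$.
\end{proof}

\section{A single bound state in the sector}\label{sec.3}

In this section, $\lambda=\Theta_0$ and $\zeta=\xi_0$, so that $F$ is the de Gennes ground state. We let $s=\cot(\alpha/2)\in(0,1]$. The bisector of $S_\alpha$ is the ray $x=st$. By \eqref{eq.range} and the min-max principle, Theorem \ref{thm.sector} i) follows from the next statement.

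\begin{proposition}\label{prop.codim}
If $u$ belongs to the form domain of $\mathscr H_\alpha$ and satisfies $\int g(t)F(t)u(st,t)\dd t=0$, then $\|(-i\nabla+\A)u\|^2\ge\Theta_0\|u\|^2$.
\end{proposition}

\subsection{A probability measure on the bisector}
We set
\[
V=g\rho\,,\qquad\omega=(1-k^2)\rho\,,\qquad\Sigma=(1-\Theta_0k-yg)\rho\,.
\]
The following relations are direct consequences of \eqref{eq.ric} and \eqref{eq.three}:
\begin{gather}
k=\beta'=\beta^2-y^2+\Theta_0\,,\quad g'=-yk'\,,\quad g^2=\tfrac14k'^2+(k-\Theta_0)(1-k^2)\,,\label{eq.rel1}\\
V'=2(\Theta_0-k)\rho\,,\quad\Sigma'=-3V\,,\quad\omega'=-2V-kk'\rho\,,\quad(\rho k')'=-2\omega\,.\label{eq.rel2}
\end{gather}
As $\Sigma(0)=1$, the measure $3V\dd t$ is a probability measure and $\Sigma(t)$ is the mass of $(t,\infty)$. We write $\EE$ and $\Var$ for the corresponding mean and variance. Let $t_*$ be the point where $k=3/4$.

\begin{lemma}\label{lem.measure}
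The following holds.
\begin{enumerate}[\rm i)]
\item $\Sigma\le\frac32\omega$ and $\int\omega=\xi_0$.
\item $k'\le2(1-k)$.
\item $\int_0^t\Sigma^{-1}\le2t$ for $0\le t\le t_*$.
\item $\Var(y^2/2)\le\frac1{20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) We integrate $-\omega'\ge2V$ and $2\omega=-(\rho k')'$, and use $k'(0)=2\xi_0$.

ii) The positive function $p=k'/(2(1-k))$ satisfies $p'=2\beta p+2p^2-(1+k)\ge2(p^2-1)$. If it exceeded $1$ somewhere, it would blow up in finite time.

iii) We have $\beta'=\beta^2+2\xi_0t-t^2$. Hence $\beta\ge\beta_0:=\xi_0t^2-t^3/3\ge0$ on $[0,1]$, and
\[
\beta(1)\ge\beta_0(1)+\int_0^1\beta_0^2=\xi_0-\frac13+\frac{\xi_0^2}5-\frac{\xi_0}9+\frac1{63}>0.48\,.
\]
So $k(1)=\beta(1)^2+2\xi_0-1>3/4$, that is, $t_*<1$. By ii), $k\le1-e^{-2t}$, whence
\[
\rho(t_*)\ge\rho(1)\ge\exp\big(-\tfrac12(1-e^{-2})\big)>0.648\,.
\]
At $t_*$ we have $y\le0.232$, and $g^2\le\frac1{16}+0.16\cdot\frac7{16}<0.365^2$ by ii) and \eqref{eq.rel1}. Therefore
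\[
\Sigma(t_*)\ge0.648\,\big(1-\tfrac34\cdot0.591-0.232\cdot0.365\big)>0.3\,.
\]
Next, $-V'/V=2(k-\Theta_0)/g$ has derivative $2k'(\beta-\Theta_0y)/g^2>0$. Thus $V$ is log-concave, and so is its tail $\Sigma$. For $0\le\tau\le t\le t_*$ we get $\Sigma(\tau)^{-1}\le(10/3)^{\tau/t}$. The claim follows, since $\frac{7/3}{\ln(10/3)}<2$.

iv) Let $m_n=\int y^n\rho$, so that $m_1=0$. We have $\rho'''=4(y^2-\Theta_0)\rho'+4y\rho$ and $\rho'(0)=\rho''(0)=0$. Multiplying by $y^n$, with $n\ge2$ even, and integrating by parts gives
\[
4(n+1)m_{n+1}=4n\Theta_0m_{n-1}+n(n-1)(n-2)m_{n-3}+n(n-1)\xi_0^{n-2}\,.
\]
Hence $m_3=\frac16$, $m_5=\frac{11}{15}\Theta_0$ and $m_7=\frac{17}{10}\Theta_0^2+\frac57$. From $V=-\frac12\rho'-yk\rho$ and $(k\rho)'=-2y\rho$, we get, for even $n$,
\[
\int y^nV=\frac12\xi_0^n+\frac n2m_{n-1}-\frac2{n+2}m_{n+3}\,.
\]
So $\EE y^2=\frac25\Theta_0$ and $\EE y^4=\frac27-\frac15\Theta_0^2$. Finally, $\Var(y^2/2)=\frac14\big(\frac27-\frac9{25}\Theta_0^2\big)<\frac1{20}$.
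\end{proof}

\subsection{A one-dimensional inequality}
From now on, $\sigma=\frac{20}{19}s$.

\begin{lemma}\label{lem.1D}
Let $\psi$ be smooth on $[0,\infty)$ and constant near infinity, with $\EE\psi=0$. Then
\[
\mathcal H(\psi):=\int\Big((1+s^2)|\psi'|^2-|(s+ik)\psi'-\sigma g\psi|^2\Big)\rho\dd t\ge0\,.
\]
\end{lemma}

\begin{proof}
Write $\psi=e^{i\sigma\Xi}\varphi$ with $\Xi'=kV/\omega$. Expanding the square and integrating by parts, we find
\[
\mathcal H(\psi)=\int\omega|\varphi'|^2-\int W|\varphi|^2\,,\qquad W=s\sigma V'+\frac{\sigma^2g^2\rho}{1-k^2}\,.
\]

We first estimate $W$. Let $q=k'/(2\sqrt{1-k^2})$. By \eqref{eq.rel1}, \eqref{eq.rel2} and Lemma \ref{lem.measure} ii),
\[
W=\frac{40}{361}s^2\rho\,\big(9(\Theta_0-k)+10q^2\big)\,,\qquad\Theta_0-k\le q^2\le\frac{1-k}{1+k}\,.
\]
For fixed $k$, the function $q\mapsto9(\Theta_0-k)/q+10q$ is increasing on this range. Since $s^2\rho\le1$, we deduce that
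\[
W\le\frac{20}{361}\,k'\left[\frac{9(\Theta_0-k)}{1-k}+\frac{10}{1+k}\right]_+.
\]
The expression in brackets decreases with $k$, and it is negative at $k=3/4$ because $\Theta_0<0.591$. So $W\le0$ on $[t_*,\infty)$. If we replace $\Theta_0$ by $0.6$, the expression increases and becomes positive on $[0,3/4]$. Hence
\begin{equation}\label{eq.Wplus}
\int W_+\le\frac{20}{361}\Big(\frac{27}4-\frac{18}5\ln4+10\ln\frac74\Big)<0.41\,.
\end{equation}

We now estimate $\varphi$ on $[0,t_*]$. By Lemma \ref{lem.measure} i), $0\le\Xi'\le\frac12(-\ln\Sigma)'$. Under our probability measure, $-\ln\Sigma$ has the standard exponential law, of variance $1$. Thus $\Var\Xi\le\frac14$ and
\[
|\EE e^{i\sigma\Xi}|^2\ge1-\sigma^2\Var\Xi\ge\frac{261}{361}\,.
\]
Since $\EE(e^{i\sigma\Xi}\varphi)=0$, we have, for all $t$,
\[
|\varphi(t)|\,|\EE e^{i\sigma\Xi}|\le\EE|\varphi(t)-\varphi|\le\int_0^t(1-\Sigma)|\varphi'|+\int_t^\infty\Sigma|\varphi'|\,.
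\]
For $t\le t_*$, Lemma \ref{lem.measure} i) and iii) give
\[
\int_0^t\frac{(1-\Sigma)^2}\omega+\int_t^\infty\frac{\Sigma^2}\omega\le\frac32\Big(\int_0^t(\Sigma^{-1}-2)+\int_0^\infty\Sigma\Big)\le\frac94\xi_0\,.
\]
By the Cauchy--Schwarz inequality, $|\varphi(t)|^2\le2.4\int\omega|\varphi'|^2$ on $[0,t_*]$. We conclude with \eqref{eq.Wplus}, as $2.4\cdot0.41<1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.codim}}
The linear constraint is continuous on the form domain, so we may assume that $u\in\mathscr C_0^\infty(\overline{S_\alpha})$. With $v=e^{ixt/2}u$, let
\[
\mathcal T(u)=\int_{S_{\alpha/2}}\mathfrak p(v)-s\int g(t)|u(st,t)|^2\dd t\,.
\]
We apply \eqref{eq.identity} with $\delta=\alpha/2$ to $u$ and to $Uu$. Their radial currents on the bisector are opposite, so that
\[
\|(-i\nabla+\A)u\|^2-\Theta_0\|u\|^2=\mathcal T(u)+\mathcal T(Uu)\,.
\]
The constraint is invariant under $U$. It is thus enough to prove that $\mathcal T(u)\ge0$.

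Define $\phi$ on $\R_+\times\R_+$ by $v(x,t)=e^{i\xi_0x}F(t)\phi(x-st,t)$. Then
\[
\int_{S_{\alpha/2}}\mathfrak p(v)=\iint\Big((1+s^2)|\partial_x\phi|^2+|\partial_t\phi|^2-2\Re\big(\overline{\partial_x\phi}\,(s+ik)\partial_t\phi\big)\Big)\rho\dd x\dd t\,.
\]
Let $\psi(x,\cdot)=\phi(x,\cdot)-\EE\phi(x,\cdot)$. We have $\partial_t\psi=\partial_t\phi$ and
\[
\int V|\psi(0,t)|^2\dd t=-2\Re\iint V\,\overline{\partial_x\phi}\,\psi\dd x\dd t\,.
\]
Completing the square in $\partial_x\phi$ and using Lemma \ref{lem.1D}, we obtain
\begin{equation}\label{eq.steklov}
\int_{S_{\alpha/2}}\mathfrak p(v)-\sigma\int V|\psi(0,t)|^2\dd t\ge\frac1{1+s^2}\int_0^\infty\mathcal H(\psi(x,\cdot))\dd x\ge0\,.
\end{equation}

Let $\phi_0(t)=u(st,t)/F(t)$. The constraint says that $\EE\phi_0=0$. Up to a constant phase, $\phi(0,\cdot)=e^{isy^2/2}\phi_0$. By Lemma \ref{lem.measure} iv),
\[
|\EE\phi(0,\cdot)|^2=\big|\EE\big((e^{isy^2/2}-e^{is\EE y^2/2})\phi_0\big)\big|^2\le\frac1{20}\EE|\phi_0|^2\,.
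\]
Hence $\sigma\int V|\psi(0,\cdot)|^2\ge\frac{19}{20}\sigma\int V|\phi_0|^2=s\int g|u(st,t)|^2\dd t$. With \eqref{eq.steklov}, this gives $\mathcal T(u)\ge0$. \qed

\section{Optimal decay of the corner state}\label{sec.4}

From now on, $\lambda=E$, and $\zeta$, $F$ and $u$ are those of Theorem \ref{thm.sector}. Lemma \ref{lem.profile} applies, since $\gamma^2<1-E$. We fix $\gamma'\in(\gamma,\sqrt{1-E})$ such that $\zeta$ and $\overline\zeta$ are the only roots in the strip $|\Im z|\le\gamma'$.

\subsection{Slow amplitudes in the half-plane}
Let $\mathscr H_0$ be the Neumann realization of $\Pi_1^2+\Pi_2^2$ on $\R\times\R_+$. For $v$ in its domain, we define the \emph{amplitudes}
\begin{equation}\label{eq.AB}
A(x)=\frac{\int\big(\Pi_1v+(\zeta-t)v\big)F\dd t}{\zeta^2-E}\,,\qquad
B(x)=\frac{\int\big(\Pi_1v+(\overline\zeta-t)v\big)\overline F\dd t}{\overline\zeta{}^2-E}\,.
\end{equation}
We also set
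\[
\mathcal Qv=(v,\partial_tv,\Pi_1v,\Pi_1^2v)\,,\qquad\mathbf F=(F,F',(\zeta-t)F,(\zeta-t)^2F)\,,
\]
and $\mathbf r=\mathcal Qv-A\mathbf F-B\overline{\mathbf F}$.

\begin{lemma}\label{lem.half}
Let $G=(\mathscr H_0-E)v$. Then
\begin{equation}\label{eq.ode}
(D_x-\zeta)A=\frac{\int GF\dd t}{\zeta^2-E}\,,\qquad(D_x-\overline\zeta)B=\frac{\int G\overline F\dd t}{\overline\zeta{}^2-E}\,,
\end{equation}
and $\|e^{\tau x}\mathbf r\|\le C\|e^{\tau x}G\|$ for all $\tau\in[-\gamma',\gamma']$.
\end{lemma}

\begin{proof}
We have $(D_x-\zeta)(\Pi_1+\zeta-t)v=G-(\mathfrak L_\zeta-E)v$. Integrating against $F$ gives the first equation, and the second is similar.

After a Fourier transform in $x$, the map $G\mapsto\mathcal Qv$ is the multiplication by
\[
\big(1,\partial_t,z-t,(z-t)^2\big)(\mathfrak L_z-E)^{-1}\,.
\]
This operator-valued function is meromorphic in $|\Im z|\le\gamma'$. It is bounded for large $|\Re z|$. For the first three components this follows from \eqref{eq.numrange} and $\gamma'^2<1-E$, and for the last one we also pair the equation with $(t-\Re z)^2\varphi$. By \eqref{eq.q0}, the pole at $\zeta$ is simple, with polar part
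\[
\varphi\mapsto\frac{\int\varphi F\dd t}{(\zeta^2-E)(z-\zeta)}\,\mathbf F\,,
\]
and likewise at $\overline\zeta$. By \eqref{eq.ode}, the two polar parts are the multipliers of $G\mapsto A\mathbf F$ and $G\mapsto B\overline{\mathbf F}$. So the multiplier of $G\mapsto\mathbf r$ is holomorphic and bounded in the strip. The estimate follows from the Paley--Wiener theorem.
\end{proof}

Let $v=e^{ixt/2}u$. Since $\alpha\ge\pi/2$, this function is defined on the whole quadrant $\{x>0,\,t>0\}$. Its amplitudes solve the homogeneous equations \eqref{eq.ode} for $x>0$ and are square integrable. Thus, for some $c\in\C$,
\begin{equation}\label{eq.c}
A(x)=c\,e^{i\zeta x}\,,\qquad B(x)=0\,,\qquad x>0\,.
\end{equation}
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Lemma \ref{lem.half}, applied to $\chi(x)v$, gives
\begin{equation}\label{eq.tail}
e^{\gamma'x}\big(\mathcal Qv-c\,e^{i\zeta x}\mathbf F\big)\in L^2\big((2,\infty)\times\R_+\big)\,.
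\end{equation}
To complete the proof of Theorem \ref{thm.sector}, we must show that $c\neq0$.

\subsection{A trace inequality}

\begin{lemma}\label{lem.trace}
If $c=0$, then, for almost every $x>0$,
\[
\sqrt E\,|v(x,0)|^2\le\frac{29}{30}\int\mathfrak p(v)(x,t)\dd t\,.
\]
\end{lemma}

\begin{proof}
With the notation \eqref{eq.p}, the relations $B(x)=0$ and $A(x)=0$ read
\[
\int a\overline F+\int(k\rho)'\frac vF=0\,,\qquad\int aF+\int\Psi'\frac vF=0\,.
\]
We integrate by parts and use \eqref{eq.Psi}. This gives
\[
\int(a-kb)\overline F=0\,,\qquad(E-\zeta^2)v(x,0)=\int\big(a-(\beta'-i\gamma k')b\big)F\,.
\]
Let $e=F/\overline F$, and let $e_0$ be its mean with respect to $\rho\dd t$. Then
\[
(E-\zeta^2)v(x,0)=\int(e-e_0)\overline F(a-kb)-\int(\beta'-k-i\gamma k')Fb\,.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.CS}
|E-\zeta^2|^2|v(x,0)|^2\le(I_1+I_2+I_3)\int\mathfrak p(v)\dd t\,,
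\end{equation}
where
\[
I_1=\int|e-e_0|^2\rho\,,\qquad I_2=\int\frac{(\beta'-k)^2}{1-k^2}\rho\,,\qquad I_3=\gamma^2\int\frac{k'^2}{1-k^2}\rho\,.
\]

For $I_1$, we use the variance inequality $\int|e-e_0|^2\rho\le\frac12\int|e'|^2k\rho$ (compare \cite{Ca82}). It is proved by writing the variance as a double integral, with the bound $|e(t_2)-e(t_1)|^2\le(t_2-t_1)\int_{t_1}^{t_2}|e'|^2$ and the identity
\[
\iint_{t_1<t<t_2}(t_2-t_1)\rho(t_1)\rho(t_2)\dd t_1\dd t_2=\frac12k(t)\rho(t)\int\rho\,.
\]
Since $|e'|=2\gamma k$, we get $I_1\le2\gamma^2\int k^3\rho$. By \eqref{eq.betak}, $I_2\le\gamma^4\int(1-k^2)\rho$. By \eqref{eq.three} and \eqref{eq.betak},
\[
I_3=2\gamma^2\int(1-k\beta')\rho\artanh k\le2\gamma^2\int(1-k^2)\rho\artanh k\,.
\]
In the series $(1-k^2)\artanh k=k-\frac23k^3-\frac2{15}k^5-\cdots$, all the terms after the first are negative. Hence $k^3+(1-k^2)\artanh k\le\frac65k$ on $[0,1)$.

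Let $k_0=\int k\rho/\int\rho$. Since $\gamma^2\le2(\Theta_0-E)\le\Theta_0<\frac35$, Jensen's inequality yields
\begin{equation}\label{eq.I}
I_1+I_2+I_3\le2\gamma^2\Big(\frac65k_0+\frac3{10}(1-k_0^2)\Big)\int\rho\,.
\end{equation}
To bound $k_0$, note that $\int\beta'\rho=2\int\beta^2\rho$ and $\int k\rho=2\int y^2\rho$. Integrating the second equation in \eqref{eq.ric} against $\rho$ then gives
\[
\frac12\int(\beta'+k)\rho=\int\big(E+\gamma^2(1-k^2)\big)\rho\,,
\]
whence $k_0\le E+\gamma^2(1-k_0^2)$. This forces $k_0\le\frac23$, for otherwise we would have $k_0\le E+\frac{10}9(\Theta_0-E)\le\frac{19}{18}\Theta_0<\frac23$.

The right-hand side of \eqref{eq.I} increases with $k_0$, and $\int\rho\le2\xi$. So $I_1+I_2+I_3\le\frac{29}{30}\cdot4\xi\gamma^2$. On the other hand,
\[
|E-\zeta^2|\ge2\xi\gamma\qquad\text{and}\qquad|E-\zeta^2|^2=(|\zeta|^2-E)^2+4E\gamma^2\ge4E\gamma^2\,.
\]
Thus $|E-\zeta^2|^2\ge4\xi\gamma^2\sqrt E$, and the lemma follows from \eqref{eq.CS}.
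\end{proof}

\subsection{The leading amplitude does not vanish}
The ground state decays exponentially \cite{Bo05}, and it is $H^2$ up to the vertex because the sector is convex \cite{Gr85}. By local elliptic estimates, $v$ satisfies the hypothesis of Lemma \ref{lem.identity} with $\delta=\alpha$, and $\partial_xv$ belongs to the form domain.

Let $u_+(r)=u(r,0)$ and $u_-(r)=u(r\cos\alpha,r\sin\alpha)$. Since $Uu=u$, we have $\|u_+\|=\|u_-\|$. This norm is not zero, since the Dirichlet realization is bounded from below by $1$.

We test the eigenvalue equation against $\partial_xv$, as in Rellich's identity. As $\partial_x$ commutes with $\Pi$, and in view of the Neumann condition,
\[
0=\int_{S_\alpha}\partial_x\big(|\Pi v|^2-E|v|^2\big)=-\sin\alpha\,\big(\|u_-'\|^2-E\|u_-\|^2\big)\,.
\]
We now apply \eqref{eq.identity} with $\delta=\alpha$. The first integral on the right vanishes. Since $g\ge0$, $\cos\alpha\le0$ and $0\le k\le1$, we get
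\[
\int_{S_\alpha}\mathfrak p(v)\le\int_0^\infty|J_r|\dd r\le\|u_-\|\,\|u_-'\|=\sqrt E\,\|u_-\|^2\,.
\]
If $c$ were zero, integrating Lemma \ref{lem.trace} over $x>0$ would give $\|u_+\|^2\le\frac{29}{30}\|u_-\|^2$, which is impossible. Theorem \ref{thm.sector} is proved. \qed

\section{Propagation along a curved side}\label{sec.5}

\subsection{The rescaled operator}
We now work under Assumption \ref{hyp}. Let $R=h^{-1/2}$ and $\mathbf p=-i\nabla+\A$. The Neumann realization $\mathscr N_R$ of $\mathbf p^2$ on $\Omega_R=R\Omega$ has the eigenvalues $\nu_n=\lambda_n(h)/h$. Let $\mathsf R_j$ be the rotation which maps $S_\alpha$ onto the tangent sector at $P_j$, and let
\[
u_j(X)=e^{-\frac i2RP_j\wedge X}\,u\big(\mathsf R_j^{-1}(X-RP_j)\big)\,.
\]
Functions are extended by zero outside their domains. We use the following consequence of the eigenvalue and eigenspace asymptotics of \cite{BD06}. By Theorem \ref{thm.sector} i), each corner contributes exactly one eigenvalue, and congruent corners give the same expansion.

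\begin{proposition}[\cite{BD06}]\label{prop.BD}
There is $E_1\in\R$ such that $\nu_n=E+E_1R^{-1}+o(R^{-1})$ for $n\le N$, while $\liminf\nu_{N+1}>E$. Every normalized eigenfunction $\psi$ associated with one of $\nu_1,\dots,\nu_N$ satisfies
\[
\Big\|\psi-\sum_j\z_ju_j\Big\|_{L^2(\R^2)}=o(1)\,,\qquad\z_j=\langle\psi,u_j\rangle\,.
\]
\end{proposition}

We call such a $\psi$ a \emph{low eigenfunction}, and $\z$ its vector of coefficients. All the remainders below are uniform with respect to $\psi$.

Low eigenfunctions have a Gaussian decay away from the boundary. Indeed, by Mehler's formula, the resolvent kernel of $\mathbf p^2$ on $\R^2$ at an energy in $[0,\Theta_0]$ is $\OO(e^{-|X-Y|^2/5})$ for $|X-Y|\ge1$, and so is its magnetic gradient. Applying this resolvent to the equation satisfied by $\psi$ cut off near the boundary, we get
\begin{equation}\label{eq.gauss}
(|\psi|+|\mathbf p\psi|)(X)\le C\int_{\dist(Y,\partial\Omega_R)<1}e^{-|X-Y|^2/5}(|\psi|+|\mathbf p\psi|)(Y)\dd Y
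\end{equation}
for all $X\in\Omega_R$ with $\dist(X,\partial\Omega_R)\ge2$.

\subsection{The flux through the middle of a side}
Fix $j$ and let $L=R\ell_j$. We use tubular coordinates along $R\Gamma_j$: $x\in(0,L)$ is the arc length from $RP_j$, and $t$ is the distance to this side. For a small fixed $\varepsilon>0$, consider the strip
\[
\mathcal S_j=\{|x-L/2|<1\,,\ 0<t<\varepsilon R\}\,.
\]
On $\mathcal S_j$, let $\theta$ be a fixed smooth function of $x-L/2$, equal to $1$ near $-1$ and to $0$ near $1$. We define
\[
\mathcal W_j(\psi,\psi')=-i\int_{\mathcal S_j}\nabla\theta\cdot\big(\psi\,\overline{\mathbf p\psi'}+\overline{\psi'}\,\mathbf p\psi\big)\dd X\,.
\]

\begin{proposition}\label{prop.flux}
Let $\psi,\psi'$ be low eigenfunctions with coefficients $\z,\z'$. Then
\[
\mathcal W_j(\psi,\psi')=w_j\,\z_j\overline{\z'_{j+1}}-\overline{w_j}\,\z_{j+1}\overline{\z'_j}+o(e^{-\gamma R\ell_j})\,.
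\]
\end{proposition}

Note that the remainder involves the length of the side under consideration, and not that of the shortest side.

\begin{proof}
We determine $\psi$ on $\mathcal S_j$ up to $o(e^{-\gamma L/2})$. Let $\nu$ be its eigenvalue.

\subsubsection*{\textbf{The equation in the half-plane}}
Let $\tilde\psi=\psi\exp(i\int\A\cdot\mathrm dX)$, where the path of integration starts at $RP_j$, follows the side, and then follows the normal. Write $\kappa_R=R^{-1}\kappa(x/R)$ and $m=1-t\kappa_R$. In this gauge, $\mathscr N_R$ becomes (see \cite[Appendix F]{FH10})
\[
-m^{-1}\partial_tm\partial_t+\Big(m^{-1}\big(\Pi_1+\tfrac12\kappa_Rt^2\big)\Big)^2=\mathscr H_0+\kappa_R\mathscr P+R^{-2}\,\mathbf e\cdot\mathcal Q\,,
\]
where $\mathscr P=\partial_t+2t\Pi_1^2+t^2\Pi_1$ and $|\mathbf e(x,t)|\le C(1+t)^4$. Let $T=\ln R$ and
\[
v=\chi(x)\chi(L-x)\big(1-\chi(t/T)\big)\tilde\psi\,.
\]
Since $\alpha\ge\pi/2$ and $T^2/R\to0$, the support of the cutoff does not meet the other sides, and $v$ belongs to the domain of $\mathscr H_0$. We have $(\mathscr H_0-E)v=G=G_0+G_1+G_2$, with
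\[
G_1=(\nu-E)v-\kappa_R\mathscr Pv-R^{-2}\,\mathbf e\cdot\mathcal Qv\,.
\]
The terms $G_0$ and $G_2$ come from the derivatives of the cutoffs in $x$ and in $t$, respectively. Both are $\OO(|\psi|+|\mathbf p\psi|)$. With $d(x)=\min(x,L-x)$, the first is supported in $\{1\le d\le2\}$ and the second in $\mathcal D=\{d\ge1,\ T\le t\le2T\}$.

Let $M\ge1$ be a constant to be chosen, and set
\[
\tau=\gamma-M/R\,,\qquad\mathcal N=\|e^{\tau d}\mathcal Qv\|\,.
\]
Until $M$ is fixed, the constants $C$ do not depend on it. On $\mathcal D\cup(\mathcal S_j\cap\{t\ge T\})$, we claim that
\begin{equation}\label{eq.p12}
|\psi|+|\mathbf p\psi|\le p_1+p_2\,,\qquad\|e^{\gamma'd}p_1\|\le C\,,\qquad\|e^{\tau d}p_2\|\le R^{-2}\mathcal N\,.
\end{equation}
Where $d\le3$, we take $p_1=|\psi|+|\mathbf p\psi|$ and $p_2=0$. Elsewhere we use \eqref{eq.gauss}. We let $p_2$ be the contribution of the points $Y=(x',t')$ with $d(x')>2$ and $t'<1$. There $\tilde\psi=v$ and $|X-Y|\ge(|x-x'|+t)/C$, so Schur's test gives $\|e^{\tau d}p_2\|\le Ce^{-T^2/C}\mathcal N$. The remaining points $Y$ satisfy $|X-Y|\ge d(x)/C-C$, and their contribution is $p_1$. This proves \eqref{eq.p12}.

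We can therefore write $G=G'+G''$ with
\begin{equation}\label{eq.Gsplit}
\|e^{\gamma'd}G'\|\le C\,,\qquad\|e^{\tau d}G''\|\le CR^{-1}T^2\mathcal N\,.
\end{equation}

\subsubsection*{\textbf{An a priori bound}}
Let $A$, $B$ and $\mathbf r$ be associated with $v$ as in Lemma \ref{lem.half}. By splitting the source at $x=L/2$, we see that the estimate of this lemma also holds for the weights $e^{\tau d}$ and $e^{\gamma'd}$. Since $G'$ is supported in $\{d\geq0\}$, \eqref{eq.Gsplit} gives
\[
\|e^{\tau d}\mathbf r\|\le C+CR^{-1}T^2\mathcal N\,.
\]
The right-hand side of either equation in \eqref{eq.ode} is a sum $Z=Z_0+Z_1+Z_2$, where $Z_i$ comes from $G_i$. Thanks to the Gaussian decay of $F$,
\begin{equation}\label{eq.Z}
\|e^{\tau d}Z_0\|_{L^1}\le C\,,\qquad\|e^{\tau d}Z_1\|\le CR^{-1}\mathcal N\,,\qquad\|e^{\tau d}Z_2\|\le R^{-2}(1+\mathcal N)\,.
\end{equation}
The amplitudes have compact support, so they are bounded by the convolution of $|Z|$ with $e^{-\gamma|x|}$. Since $\gamma-\tau=M/R$, Young's inequality gives
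\[
\|e^{\tau d}A\|+\|e^{\tau d}B\|\le CR^{1/2}+CM^{-1}\mathcal N\,.
\]
Recall that $\mathcal Qv=A\mathbf F+B\overline{\mathbf F}+\mathbf r$. We fix $M$ large, and obtain, for large $R$,
\begin{equation}\label{eq.apriori}
\mathcal N\le CR^{1/2}\,,\qquad\|e^{\tau d}\mathbf r\|\le C\,.
\end{equation}
From now on, $e^{\tau d}$ and $e^{\gamma d}$ are comparable on $[0,L]$. Treating $G'$ and $G''$ separately in \eqref{eq.Gsplit}, and using \eqref{eq.p12}, we also get
\begin{equation}\label{eq.mid}
\|\mathbf r\|_{L^2(|x-L/2|<1)}+\big\||\psi|+|\mathbf p\psi|\big\|_{L^2(\mathcal S_j\cap\{t\ge T\})}=o(e^{-\gamma L/2})\,.
\end{equation}

\subsubsection*{\textbf{The transport equation}}
By \eqref{eq.Z}, \eqref{eq.apriori} and the Cauchy--Schwarz inequality, $\|e^{\gamma d}Z\|_{L^1}\le C$. Since $|B(x)|\le\int_x^Le^{-\gamma(x'-x)}|Z(x')|\dd x'$, it follows that
\begin{equation}\label{eq.Bsmall}
\int_0^{L/2+1}e^{\gamma x}|B|\dd x\le C\,.
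\end{equation}
Let $\zeta_R(x)=\zeta+R^{-1}\zeta_1E_1+\zeta_2\kappa_R(x)$. We insert $\mathcal Qv=A\mathbf F+B\overline{\mathbf F}+\mathbf r$ into $G_1$ and recall \eqref{eq.zeta12}. On $[2,L/2+1]$, this gives
\[
|(D_x-\zeta_R)A|\le CR^{-1}\big(|B|+\|\mathbf r(x,\cdot)\|\big)+o(R^{-1})\|\mathcal Qv(x,\cdot)\|+|Z_2|\,.
\]
By \eqref{eq.Z}, \eqref{eq.apriori} and \eqref{eq.Bsmall}, the integral of the right-hand side against $e^{\gamma x}$ is $o(1)$. So $A(x)\exp(-i\int_0^x\zeta_R)$ is constant on $[2,L/2+1]$, up to $o(1)$.

By Proposition \ref{prop.BD}, $v-\z_je^{ixt/2}u$ tends to $0$ in $L^2$ on bounded subsets of $\{x\ge2\}$. We test $A$ against a function in $\mathscr C_0^\infty(2,3)$, move the derivative in \eqref{eq.AB} onto the test function, and compare with \eqref{eq.c}. This shows that the constant is $c\z_j+o(1)$. Thus, for $|x-L/2|\le1$,
\begin{equation}\label{eq.Amid}
A(x)=\z_j\,c\,e^{i\int_0^x\zeta_R}+o(e^{-\gamma L/2})\,.
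\end{equation}
Let $\Phi_j=R^2\int_{\Gamma_j}\A\cdot\mathrm dX$. At the other end of the side, since $Uu=u$, the difference
\[
v(L-x,t)-\z_{j+1}e^{i\Phi_j}\,\overline{e^{ixt/2}u(x,t)}
\]
tends to $0$ in the same sense. The map $v\mapsto\overline{v(L-x,t)}$ exchanges the roles of the two amplitudes. The same argument then gives, for $|x-L/2|\le1$,
\begin{equation}\label{eq.Bmid}
B(x)=\z_{j+1}e^{i\Phi_j}\,\overline{c\,e^{i\int_x^L\zeta_R}}+o(e^{-\gamma L/2})\,.
\end{equation}

\subsubsection*{\textbf{Computing the flux}}
Let $v',A',B'$ be associated with $\psi'$. For $t\le2T$, we have $m=1+o(1)$ and $\kappa_Rt^2=o(1)$. By \eqref{eq.mid}, \eqref{eq.Amid} and \eqref{eq.Bmid}, the following equalities hold up to $o(e^{-\gamma L})$:
\begin{align*}
\mathcal W_j(\psi,\psi')&=-i\iint\partial_x\theta\,\big(v\,\overline{\Pi_1v'}+\overline{v'}\,\Pi_1v\big)\dd x\dd t\\
&=-i\int\partial_x\theta\,\Big((\zeta^2-E)A\overline{B'}+(\overline\zeta{}^2-E)B\overline{A'}\Big)\dd x\,.
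\end{align*}
Here we used \eqref{eq.q0}. The terms $A\overline{A'}$ and $B\overline{B'}$ disappear because $\int y\rho=0$. It remains to insert \eqref{eq.Amid} and \eqref{eq.Bmid}, and to note that $\int\partial_x\theta\dd x=-1$ and $w_j=i(\zeta^2-E)c^2\exp(-i\Phi_j+i\int_0^L\zeta_R)$.
\end{proof}

\section{Interaction matrix and proof of the tunneling formulas}\label{sec.6}

\subsection{A balance law}
The strips $\mathcal S_j$ cut the collar $\{\dist(X,\partial\Omega_R)<\varepsilon R\}$ into $N$ pieces, each containing one vertex. Let $\theta_j$ be equal to $1$ on the piece containing $RP_j$, to $\theta$ on $\mathcal S_j$, to $1-\theta$ on $\mathcal S_{j-1}$, and to $0$ on the rest of the collar. We multiply it by $1-\chi(2\dist(X,\partial\Omega_R)/(\varepsilon R))$ to obtain a Lipschitz function on $\Omega_R$, still denoted by $\theta_j$.

Let $\psi,\psi'$ be low eigenfunctions with eigenvalues $\nu,\nu'$. We test the equation of $\psi$ against $\theta_j\psi'$ and that of $\psi'$ against $\theta_j\psi$, and subtract. By \eqref{eq.gauss}, the region far from the boundary is negligible, and we get
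\begin{equation}\label{eq.balance}
(\nu-\nu')\langle\theta_j\psi,\psi'\rangle=\mathcal W_{j-1}(\psi,\psi')-\mathcal W_j(\psi,\psi')+\OO(e^{-R^2/C})\,.
\end{equation}
Moreover, $\langle\theta_j\psi,\psi'\rangle=\z_j\overline{\z'_j}+o(1)$ by Proposition \ref{prop.BD}.

\subsection{Proof of Theorem \ref{thm.tunnel}}
Let $\mathcal E$ be the span of the low eigenfunctions. The map $\psi\mapsto(\langle\psi,u_j\rangle)_j$ from $\mathcal E$ to $\C^N$ is asymptotically isometric. Let $\mathcal Z$ be the unitary factor of its polar decomposition. Replacing $\z$ by $\mathcal Z\psi$ changes it by $o(1)$, which affects none of the previous formulas. We set
\[
\mathsf M=\mathcal Z\big(\mathscr N_R-\Lambda(h)/h\big)\mathcal Z^{-1}\,.
\]

An isometry of $\Omega$ acts on functions by composition, followed by complex conjugation if it reverses the orientation. This action commutes with $\mathscr N_R$ and permutes the $u_j$, because $Uu=u$. Hence $\mathsf M$ commutes with the corresponding permutation of the coordinates, followed by conjugation if needed. By transitivity, the diagonal entries of $\mathsf M$ are all equal. They vanish, since $\mathsf M$ has zero trace.

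Let $\mathsf P_j$ be the projection onto the $j$-th coordinate. For two low eigenfunctions,
\[
\langle[\mathsf P_j,\mathsf M]\z,\z'\rangle=(\nu-\nu')\,\z_j\overline{\z'_j}\,,
\]
while Proposition \ref{prop.flux} gives
\[
\mathcal W_{j-1}(\psi,\psi')-\mathcal W_j(\psi,\psi')=\langle[\mathsf P_j,\mathsf W]\z,\z'\rangle+o(e^{-\gamma\ell R})\,.
\]
We use \eqref{eq.balance} for all pairs in an orthonormal basis of eigenfunctions. It shows that
\[
[\mathsf P_j,\mathsf M-\mathsf W]=o\big(\|\mathsf M\|+e^{-\gamma\ell R}\big)\qquad\text{for all }j\,.
\]
Both $\mathsf M$ and $\mathsf W$ have zero diagonal, so the same estimate holds for $\mathsf M-\mathsf W$. As $\mathsf W=\OO(e^{-\gamma\ell R})$, we conclude that
\begin{equation}\label{eq.MW}
\mathsf M=\mathsf W+o(e^{-\gamma\ell R})\,.
\end{equation}
This proves the first statement.

Assume now that the sides are straight. On the support of $\theta_j$, the function $u_j$ solves the eigenvalue equation with energy $E$ and satisfies the Neumann condition. So \eqref{eq.balance} holds with $\psi'=u_j$ and $\nu'=E$. By \eqref{eq.tail} and $Uu=u$, the flux formulas on $\mathcal S_{j-1}$ and $\mathcal S_j$ also hold, $\z'$ being the $j$-th basis vector. Thus
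\[
(\nu-E)(\z_j+o(1))=(\mathsf W\z)_j+o(e^{-\gamma\ell R})\qquad\text{for all }j\,.
\]
It follows that $\nu-E=\OO(e^{-\gamma\ell R})$, so $E_1=0$, and then that $\mathsf M+\Lambda(h)/h-E=\mathsf W+o(e^{-\gamma\ell R})$. Taking the trace gives $\Lambda(h)=Eh+o(he^{-\gamma\ell R})$. \qed

\subsection{Proof of Corollary \ref{cor.braid}}
By the rotational symmetry and Stokes' formula, $\int_{\Gamma_j}\A\cdot\mathrm dX=|\Omega|/N$. Hence all the $w_j$ are equal to
\[
w=-\mathsf Ke^{-\gamma\ell R}e^{-if(h)/N}\,.
\]
The map $\mathcal Z$ intertwines the rotation with the cyclic shift. Therefore $\mathcal E$ contains exactly one line in each symmetry class, namely the one corresponding to $\z=N^{-1/2}(e^{2i\pi nj/N})_j$. The expansion follows from \eqref{eq.MW} and $\langle\mathsf W\z,\z\rangle=2\Re(we^{-2i\pi n/N})$.

Fix a small $\delta>0$ and let $p$ be a large integer. When $f(h)$ runs through the interval $[(2p+1)\pi-\delta,(2p+1)\pi+\delta]$, the two lowest eigenvalues are $\lambda^{(-p)}$ and $\lambda^{(-p-1)}$. Their difference is continuous in $h$ and has opposite signs at the two ends. It must vanish in between. \qed

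\subsection{Proof of Theorem \ref{thm.rect}}
We number the sides so that $\ell_1=\ell_3=\ell'$ and $\ell_2=\ell_4=\ell$. Then
\[
w_j=-\mathsf Ke^{-\gamma R\ell_j}e^{-i\varphi_j}\,,\qquad\varphi_j=\frac{|\Omega|}{4h}-\xi R\ell_j-\vartheta\,,
\]
and $\varphi_1+\varphi_2=f(h)/2$. The matrices $\mathsf M$ and $\mathsf W$ preserve the two planes $\{\z_{j+2}=\pm\z_j\}$, which correspond to even and odd functions. Since $w_1=w_3=o(|w_2|)$, it follows from \eqref{eq.MW} that, on each plane, the two eigenvalues of $\mathsf M$ are equivalent to $-|w_2|$ and $|w_2|$. This gives the formula for $\lambda_3-\lambda_2$.

It also shows that $\{\nu_1,\nu_2\}=\{\nu^+,\nu^-\}$, where $\nu^\pm$ is the lowest eigenvalue of each parity. The corresponding eigenfunctions $\psi^\pm$ can be chosen with coefficients
\[
\z^\pm=\tfrac12\big(e^{-i\varphi_2},\pm1,\pm e^{-i\varphi_2},1\big)+o(1)\,.
\]
We add the identities \eqref{eq.balance} for $j=4$ and $j=1$, with $\psi=\psi^+$ and $\psi'=\psi^-$. The flux through the short side $\Gamma_4$ cancels exactly, and Proposition \ref{prop.flux} gives
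\begin{align*}
\big(\tfrac12+o(1)\big)(\nu^+-\nu^-)&=\mathcal W_3(\psi^+,\psi^-)-\mathcal W_1(\psi^+,\psi^-)+\OO(e^{-R^2/C})\\
&=\Re(e^{-i\varphi_2}w_1)+o(e^{-\gamma R\ell'})\,.
\end{align*}
Therefore $\nu^+-\nu^-=-2\mathsf Ke^{-\gamma R\ell'}\big(\cos(f(h)/2)+o(1)\big)$. Multiplying by $h$ completes the proof. \qed

\end{document}
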